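\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Double Bubble Problem on Complete Flat Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least perimeter and all minimizing double bubbles, for all
prescribed areas, on every flat torus, Klein bottle, infinite cylinder and
infinite M\"obius band. This proves the conjectures of Corneli, Holt, Lee,
Leger, Schoenfeld and Steinhurst on the phase portraits of tori and on the two
nonorientable surfaces.
\end{abstract}

\maketitle
\tableofcontents

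\section{Introduction}

Main Theorem \ref{thm:main} solves the double bubble problem on every complete
flat surface $M$ other than the plane. Scale $M$ so that its shortest closed
geodesics have length one, and list the areas of the two bubbles and their
exterior in increasing order as $A_1\le A_2\le A_0\le\infty$. Then the least
perimeter is
\begin{equation}\label{eq:F}
F=\min\bigl\{S(A_1,A_2),\ C(A_1,A_2),\ 2+c\sqrt{A_1},\ D\bigr\},
\qquad c=\sqrt{\tfrac{8\pi}{3}-2\sqrt3}.
\end{equation}
The four terms are the perimeters of the standard double bubble, of a uniquely
determined standard chain around a shortest closed geodesic, of the band lens,
and of the shortest double band. The surface enters only through the constant
$D\in[3,4]$. Each candidate that attains the minimum fits on $M$. The only
other minimizers are tilings of the hexagonal torus by three hexagons, which
tie with the double band.

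For tori, Corneli, Holt, Lee, Leger, Schoenfeld and Steinhurst
\cite[Theorem 6.1]{C} proved that every minimizer has one of these five types.
They left open which chains can occur, both as to direction
\cite[Remark 5.2.16]{C} and as to uniqueness \cite[Remark 2.3.1]{C}. They
conjectured that, apart from tilings, all tori have the same minimizers as the
cylinder \cite[Conjecture 8.1]{C}, and that no new types arise on Klein bottles
or the M\"obius band \cite[Remark 6.7]{C}. We prove these conjectures. Two
details differ from what one might expect: hexagon tilings never minimize on a
Klein bottle, and although a minimizing chain is determined by its areas, a
general standard chain is not (Remark \ref{rem:nonunique}).

The proof has two halves. Section \ref{S:formulas} studies the standard chain
and shows that the least perimeter is at most $F$. The main point is that a
chain that can compete with the band lens is under positive tension, so that
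shortening its axis saves perimeter. Section \ref{S:topology} then sorts
minimizers into six classes, and Section \ref{S:classes} treats each class. The
arguments of \cite{C} rely on the perimeter bound $3$, which fails on Klein
bottles, so we do not use that classification. We replace the bound by an
isoperimetric inequality for a pair of four-sided bubbles (Lemma
\ref{lem:twoquads}) and a sharp estimate for tilings by unequal hexagons (Lemma
\ref{lem:hex}). Section \ref{S:phase} shows that the types always appear in the
same order as the areas are scaled up. No step requires a computer.

\medskip
\noindent\textbf{History and recent developments.}
Foisy, Alfaro, Brock, Hodges and Zimba \cite{FABHZ} solved the double bubble
problem in the plane, and Morgan \cite{M} established existence and regularity
on surfaces. The bound on the number of convex components is due to Morgan and
Wichiramala \cite{MW}. It was applied to planar triple bubbles by Wichiramala
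\cite{W}, to partitions of the disc by Ca\~nete and Ritor\'e \cite{CR}, and to
tori in \cite{C}, which is the closest earlier work. Phase portraits of
particular tori were computed numerically in \cite{C} and \cite{GS}. The
three-torus is the subject of a conjecture with ten types \cite{CCWB}. Related
periodic problems have been solved recently for tilings by two cells \cite{NNP}
and for a single anisotropic bubble \cite{BF}.

\section{Definitions}

\subsection{Flat Surfaces}

We write $(\xi,\eta)$ for coordinates in the plane and $|X|$ for the area of
$X$.

\begin{defn}
The \emph{Klein bottle} $K(a,b)$ is the quotient of the plane by the group
generated by $(\xi,\eta)\mapsto(\xi+a,-\eta)$ and
$(\xi,\eta)\mapsto(\xi,\eta+b)$. The quotient by the first map alone is the
\emph{M\"obius band}.
\end{defn}

Throughout, $M$ is a flat torus, Klein bottle, cylinder or M\"obius band whose
shortest closed geodesics have length one. Thus a nontrivial deck
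transformation moves every point a distance at least one. A torus has
$|M|\ge\sqrt3/2$, with equality only for the \emph{hexagonal torus}. A Klein
bottle has $\min\{a,b\}=1$ and $|M|=ab\ge1$. When $M$ is compact, the lifts of
a shortest closed geodesic are parallel lines spaced $|M|$ apart.

We use the standard description of non-contractible two-sided simple closed
curves. On a torus they are nonseparating. On $K(a,b)$ such a curve is either
nonseparating and homotopic to a vertical geodesic of length $b$, or separating
and homotopic to a horizontal geodesic of length $2a$. Disjoint curves of this
kind are homotopic, up to orientation.

\subsection{Topological Definitions}

\begin{defn}
A \emph{double bubble} is a division of $M$ into three open \emph{regions}, not
necessarily connected, by a compact piecewise smooth graph $\Gamma$. We allow
closed edges without vertices. The \emph{perimeter} is the length of $\Gamma$.
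The components of the regions are called \emph{faces}. A face that is a disc
with two, four or eight vertices is a \emph{digon}, \emph{quadrilateral} or
\emph{octagon}.
\end{defn}

\begin{defn}
A component of $\Gamma$ is \emph{essential} if it contains a non-contractible
closed curve. A double bubble with no essential component is
\emph{contractible}.
\end{defn}

\subsection{Geometric Definitions}

\begin{defn}
The \emph{standard double bubble} is the planar figure formed by three arcs of
constant curvature that join two points and meet there at angles of $2\pi/3$.
We write $S(A_1,A_2)$ for its perimeter when it encloses areas $A_1,A_2$.
\end{defn}

\begin{defn}\label{def:chain}
Let $L,h>0$ and $0<w\le L/2$. Cut the strip $|\eta|\le h/2$ into rectangles
whose lengths are alternately $w$ and $L-w$. Replace their horizontal sides by
circular \emph{outer arcs} that bulge out of the strip and meet their chords at
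angles $\theta_1=\pi/6-\phi$ and $\theta_2=\pi/6+\phi$, respectively. Replace
the vertical sides by arcs, called \emph{walls}, that bulge into the rectangles
of the second kind at angle $\phi$. Here $\phi\in[0,\pi/6)$ is determined (see
\eqref{eq:phi}) by the following condition on the curvatures:
\begin{equation}\label{eq:pressures}
p_1=\frac{2\sin\theta_1}{w},\qquad p_2=\frac{2\sin\theta_2}{L-w},\qquad
p_1-p_2=\frac{2\sin\phi}{h}.
\end{equation}
The quotient of this figure by a translation or glide reflection of length $L$
along the \emph{axis} $\eta=0$ is a \emph{standard chain} of \emph{axis-length}
$L$.

We write $C(A_1,A_2)$ for the perimeter of the standard chain with $L=1$ and
$h\le1$ enclosing areas $A_1\le A_2$. There is at most one, by Proposition
\ref{prop:unique}. If there is none, $C=\infty$.
\end{defn}

The walls are disjoint exactly when $h\tan(\phi/2)<L-w$, which holds if
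$h\le L$.

\begin{defn}
A \emph{lens} is a digon bounded by two arcs of the same radius $r$, with
interior angles $2\pi/3$. To \emph{insert} it in a geodesic is to replace a
segment by the lens that has this segment as its chord. A \emph{band lens} is
obtained by inserting one lens in a system of disjoint closed geodesics of
total length $2$ that divides $M$ into two regions. The system consists of two
parallel two-sided geodesics of length $1$ or, if $M$ is nonorientable with
$a=1$, of one horizontal geodesic of length $2$.
\end{defn}

A lens has chord $\sqrt3\,r$, thickness $r$ and area $A=c^2r^2/4$, and
inserting it adds length $c^2r/2=c\sqrt A$. We put $B=2+c\sqrt{A_1}$, and note
that $4.9<c^2<5$.

\begin{defn}
A \emph{double band} is bounded by three parallel two-sided closed geodesics
or, if $M$ is nonorientable, by two horizontal two-sided closed geodesics. The
shortest ones can enclose any areas and have perimeter
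\[
D=\begin{cases}
3&\text{on a torus or the cylinder,}\\
\min\{4a,3b\}&\text{on }K(a,b),\\
4&\text{on the M\"obius band.}
\end{cases}
\]
\end{defn}

\begin{defn}
A \emph{hexagon tiling} is a double bubble whose faces are all straight-sided
hexagons with angles $2\pi/3$. It is \emph{standard} if $M$ is the hexagonal
torus and there are three faces.
\end{defn}

\section{Existence, Regularity, and Basic Properties}

This section collects the results that we take from the literature.

\begin{prop}[\cite{M}; see {\cite[Section 3]{C}}]\label{prop:regularity}
If $M$ is compact, a minimizer exists for any three positive areas with sum
$|M|$. Every minimizer consists of finitely many curves of constant curvature,
each separating two different regions, that meet in threes at angles of
$2\pi/3$. The regions $R_i$ have \emph{pressures} $p_i$ such that an edge
between $R_i$ and $R_j$ has curvature $p_i-p_j$, counted positive when it
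bulges out of $R_i$.
\end{prop}

All three regions therefore meet at every vertex. The closure of a face is an
embedded surface with boundary, and the sides of a disc face border the other
two regions alternately.

\begin{rem}\label{rem:slide}
We use the sliding argument of \cite{FABHZ} and \cite{C}. A deformation of a
minimizer that preserves the areas and the perimeter cannot reach a first
moment at which separate parts of $\Gamma$ touch. At that moment either the
perimeter would drop, or we would have a minimizer with four or more arcs at
one point.
\end{rem}

\begin{prop}\label{prop:known}
\begin{enumerate}
\item[(a)] \cite{FABHZ} The standard double bubble is the unique minimizer in
the plane, up to congruence. Its perimeter $S$ is strictly increasing in each
area.
\item[(b)] \cite[Proposition 5.1.1]{C} Its diameter is less than $S/\pi$.
\item[(c)] \cite[Sections 5.4 and 7.4]{C} Every standard hexagon tiling has
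perimeter $3$. One exists for given areas with sum $\sqrt3/2$ if and only if
$\sqrt{A_j}+\sqrt{A_k}>3^{1/4}/2$ for all $j\ne k$, and it is then unique.
\end{enumerate}
\end{prop}

\section{Formulas for Perimeter and Area}\label{S:formulas}

This section shows that $C$ is well defined (Proposition \ref{prop:unique}),
that competitive chains can be shortened (Corollary \ref{cor:shorten}), and
that the perimeter $F$ is achieved on $M$ (Proposition \ref{prop:bound}).

\subsection{Formulas for the Standard Chain}

An arc that meets a unit chord at angle $\theta$ has length $\lambda(\theta)$
and cuts off area $\sigma(\theta)/2$, where
\[
\lambda(\theta)=\frac{\theta}{\sin\theta},\qquad
\sigma(\theta)=\frac{\theta-\sin\theta\cos\theta}{2\sin^2\theta}
=-\frac12(\theta\cot\theta)'=\frac\theta3+\frac{2\theta^3}{45}+\cdots.
\]
Both functions have nonnegative Taylor coefficients, so they are increasing and
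convex on $[0,\pi)$. We have $\sigma(\pi/6)=\pi/3-\sqrt3/2<1/5$. The identity
$\sigma'=1-2\sigma\cot\theta$ gives $\sigma'(\pi/6)<1/2$.

Take $L=1$. Then \eqref{eq:pressures} is equivalent to
\begin{equation}\label{eq:phi}
\tan\phi=\frac{1-2w}{G},\qquad G=\sqrt3+\frac{2w(1-w)}{h}.
\end{equation}
The two areas, the perimeter, and the width perpendicular to the axis are
\begin{align*}
\alpha_1&=wh+\sigma(\theta_1)w^2+\sigma(\phi)h^2,\\
\alpha_2&=(1-w)h+\sigma(\theta_2)(1-w)^2-\sigma(\phi)h^2,\\
P&=2w\lambda(\theta_1)+2(1-w)\lambda(\theta_2)+2h\lambda(\phi),\\
W&=h+(1-w)\tan(\theta_2/2).
\end{align*}
The \emph{tension} of the chain is the usual balancing force along its axis,
\[
T=2\cos\theta_1-p_1h=2\cos\theta_2-p_2h.
\]
It is invariant under scaling. Substituting \eqref{eq:pressures} and
$\sin\theta_1+\sin\theta_2=\cos\phi$ into the area formulas gives
\begin{equation}\label{eq:virial}
2(p_1\alpha_1+p_2\alpha_2)
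=P-2w\cos\theta_1-2(1-w)\cos\theta_2+2h\cos\phi=P-T.
\end{equation}

\begin{prop}\label{prop:unique}
Let $\Sigma=\alpha_1+\alpha_2$. On the rectangle $0<w\le1/2$, $0<h\le1$,
\begin{equation}\label{eq:signs}
\partial_w\alpha_1>0,\qquad\partial_h\alpha_1>0,\qquad
\partial_w\Sigma\le0,\qquad\partial_h\Sigma>0.
\end{equation}
On this rectangle the map $(w,h)\mapsto(\alpha_1,\alpha_2)$ is injective and
has nonzero Jacobian, and $\alpha_1\le\alpha_2$ with equality exactly when
$w=1/2$.
\end{prop}

\begin{proof}
Differentiating \eqref{eq:phi} and using $G\ge\sqrt3$ and $hG\ge2w(1-w)$, we
find
\[
0<-\phi_w\le\frac2G+\frac{2(1-2w)^2}{hG^2}\le\frac2{\sqrt3}+\frac2{3h}<\frac2h,
\]
\[
0\le\phi_h\le\frac{2w(1-w)(1-2w)}{h^2G^2}\le\frac1{2w}.
\]
Since $0<\sigma'<1/2$ on $[0,\pi/6]$, it follows that
\[
\partial_w\alpha_1\ge h+\sigma'(\phi)h^2\phi_w>0,\qquad
\partial_h\alpha_1\ge w-\sigma'(\theta_1)w^2\phi_h>0.
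\]
The quantity $E=\sigma'(\theta_2)(1-w)^2-\sigma'(\theta_1)w^2$ is nonnegative,
so
\[
\partial_w\Sigma=2\sigma(\theta_1)w-2\sigma(\theta_2)(1-w)+E\phi_w\le0,\qquad
\partial_h\Sigma=1+E\phi_h>0.
\]
This proves \eqref{eq:signs} and the claim about the Jacobian. If two different
points have the same $\alpha_1$, one of them has smaller $w$ and larger $h$,
and hence larger $\Sigma$. Finally, $\alpha_2-\alpha_1=\Sigma-2\alpha_1$ is
strictly decreasing in $w$ and vanishes at $w=1/2$.
\end{proof}

\begin{rem}\label{rem:nonunique}
Some bound on $h$ is needed, contrary to the expectation in
\cite[Remark 2.3.1]{C}. At $(w,h)=(1/2,4)$ we have $\partial_w\Sigma=0$ and
$\phi_w<-1$, so
$\partial_w\alpha_1<4+\frac15-(\frac{16}3-\frac18)<0$. Fix $w$ slightly below
$1/2$. Then $\alpha_2-\alpha_1$ is negative at $h=4$ and positive at $h=1$, so
it vanishes in between. The resulting chain is embedded in the cylinder because
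$\phi$ is small. It has unequal pressures and equal areas greater than $1/2$,
and a chain with $w=1/2$ encloses the same areas.
\end{rem}

\subsection{Efficient Chains}

Call a standard chain with $L=1$ \emph{efficient} if
$P\le2+c\sqrt{\alpha_1}$. No bound on $h$ is assumed here.

\begin{lem}\label{lem:efficient}
An efficient chain has $h<1.43\,w$, $0<T<2$ and $W<0.85$. It embeds in $M$ with
any shortest closed geodesic as its axis.
\end{lem}

\begin{proof}
Since $w\theta_1+(1-w)\theta_2\ge\pi/6$, convexity of $\lambda$ gives
\[
P\ge2\pi/3+2h>2+0.18\,w+2h.
\]
Convexity of $\sigma$ gives $\sigma(\theta_1)+\sigma(\phi)\le\sigma(\pi/6)$, so
\begin{equation}\label{eq:alpha}
\alpha_1\le wh+\tfrac15\max\{w,h\}^2.
\end{equation}
If $h\ge w$, efficiency therefore implies $(2h+0.18\,w)^2<5wh+h^2$, whence
$3h<4.28\,w$. Thus $h<1.43\,w$ in all cases. Since $\cot\theta_1\ge\sqrt3$, the
tension $T=2(\cos\theta_1-(h/w)\sin\theta_1)$ lies in $(0,2)$.

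By \eqref{eq:phi}, $\phi\le(1-2w)/\sqrt3$. The derivative of $\tan(\theta/2)$
is at most $2/3$ on $[0,\pi/3]$, and $\tan(\pi/12)<0.268$. Hence
\[
W<1.43\,w+(1-w)\bigl(0.268+0.39(1-2w)\bigr).
\]
The right side is convex in $w$, and equals $0.658$ at $w=0$ and $0.849$ at
$w=1/2$. Distinct lifts of a shortest closed geodesic are at least
$\sqrt3/2>W$ apart, and $h<1$, so the chain embeds.
\end{proof}

\begin{lem}\label{lem:family}
Suppose that an efficient chain encloses areas $t_0^2A_1\le t_0^2A_2$. Then it
belongs to a smooth family of efficient chains enclosing $t^2A_1,t^2A_2$ for
$t_-<t\le t_+$, where $0<t_-<t_0\le t_+<\infty$, such that
\begin{equation}\label{eq:ode}
\frac{d}{dt}\,\frac{P(t)}t=-\frac T{t^2},
\end{equation}
\[
P(t_+)=2+ct_+\sqrt{A_1},\qquad
\lim_{t\downarrow t_-}P(t)\ge t_-S(A_1,A_2).
\]
\end{lem}

\begin{proof}
An efficient chain has $h<0.72$, so Proposition \ref{prop:unique} lets us
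continue it locally in $t$. We have $w=1/2$ throughout if $A_1=A_2$, and
$w<1/2$ throughout otherwise. By \eqref{eq:signs}, $h$ increases with $t$. The
first variation formula $dP=p_1\,d\alpha_1+p_2\,d\alpha_2$ and
\eqref{eq:virial} give \eqref{eq:ode}. Hence $(2+c\sqrt{\alpha_1}-P)/t$ has
derivative $(T-2)/t^2<0$, and efficiency persists as $t$ decreases.

Take the maximal interval on which the continuation exists and is efficient. On
it, $\sigma(\pi/6)/4<\Sigma\le W<1$, so $t$ is bounded away from $0$ and
$\infty$. By \eqref{eq:alpha}, $\alpha_1<2w^2$, so $w$ is bounded away from
$0$. The interval can therefore end on the right only with equality in the
definition of efficiency, and on the left only with $h\to0$.

Cutting a chain along one wall and unrolling it produces a planar double bubble
with the same areas and perimeter $P+h\lambda(\phi)$. Letting $h\to0$ and
applying Proposition \ref{prop:known}(a) gives the last assertion.
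\end{proof}

\begin{cor}\label{cor:shorten}
Suppose that a standard chain of axis-length $L>1$ has areas
$\alpha_1,\alpha_2$ and perimeter $P_L\le2+c\sqrt{\alpha_1}$. Then an efficient
chain encloses the same areas with less perimeter.
\end{cor}

\begin{proof}
Scaling by $t_0=1/L$ gives an efficient chain, with strict inequality, so
$t_+>t_0$ in Lemma \ref{lem:family}. For $t_0<t\le\min\{1,t_+\}$, equation
\eqref{eq:ode} gives
\[
P(t)/t<P_L\le2/t+c\sqrt{\alpha_1}.
\]
Thus $t\neq t_+$. It follows that $t_+>1$ and $P(1)<P_L$.
\end{proof}

\subsection{The Perimeter Bound}

\begin{prop}\label{prop:bound}
Each of the four candidates in \eqref{eq:F} whose perimeter equals $F$ embeds
in $M$ with the prescribed areas. If $M$ is the hexagonal torus and $F=3$,
there is also a standard hexagon tiling with these areas.
\end{prop}

\begin{proof}
There is nothing to prove for the double band. If $C=F$, then $C\le B$, so the
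chain is efficient and Lemma \ref{lem:efficient} applies.

Suppose that $S=F$. We have
\[
S\ge S(A_1,A_1)=4\sqrt{(2\pi/3+\sqrt3/4)A_1}>2\pi\sqrt{A_1}.
\]
Hence $S\le B<2+cS/(2\pi)$. Since $c<2\pi-4$, this gives $S<\pi$. By
Proposition \ref{prop:known}(b) the standard double bubble has diameter less
than one, so it embeds.

Suppose that $B=F$, and let $r=2\sqrt{A_1}/c$. From $B\le D$, the chord of the
lens satisfies $\sqrt3\,r<0.71(D-2)$. Put $d_i=A_i+A_1/2$ for $i=2,0$. We claim
that $d_0\ge d_2>r/2$. Otherwise
$A_1\le A_2\le\sqrt{A_1}/c-A_1/2\le1/(2c^2)<1/9$, and comparison with two round
discs gives
\[
S\le2\sqrt\pi\,(\sqrt{A_1}+\sqrt{A_2})<c\sqrt{A_1}+(4\sqrt\pi-c)/3<B,
\]
a contradiction.

If $M$ has two-sided closed geodesics of length one, then $D=3$ and the chord
is shorter than one. Two such geodesics cut $M$ into bands of widths $d_2$ and
$d_0$, and the lens fits on either geodesic. If $M$ is nonorientable with
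$a=1$, use the geodesic $\eta=d_2/2$, which has length two and so is longer
than the chord. Its lifts are horizontal lines spaced alternately $d_2$ and
$d_0$ apart. The lifted lenses are centered at even values of $\xi$ on one line
and at odd values on the next. They are disjoint if $\sqrt3\,r<1$. They are
also disjoint if $\sqrt3\,r\ge1$, because then $d_2\ge3A_1/2=3c^2r^2/8>r$.

Finally, if $F=3$ then $B\ge3$, so $A_1>1/5$ and Proposition
\ref{prop:known}(c) applies.
\end{proof}

\section{Topological Classification of Minimizers}\label{S:topology}

In this section and the next, $M$ is compact and $\Gamma$ is a minimizer of
perimeter $P$. We label its regions by pressure, so that
\[
p_1\ge p_2\ge p_0=0.
\]
The areas $|R_i|$ are the $A_j$ in some order. By Proposition \ref{prop:bound},
\begin{equation}\label{eq:upper}
P\le F\le\min\bigl\{2+c\sqrt{|R_1|},\,4\bigr\}.
\end{equation}
The goal of this section is Proposition \ref{prop:classes}, which divides
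minimizers into six classes.

\begin{lem}\label{lem:two}
If a compact subsurface $N\subset M$ has a non-contractible boundary curve,
then $\partial N$ has length at least $2$.
\end{lem}

\begin{proof}
If the curve separates, then $M$ is a Klein bottle and the curve has length at
least $2a$. Otherwise it is nonzero in homology mod $2$, and so is some other
curve of $\partial N$. Each has length at least one.
\end{proof}

An inessential component of $\Gamma$ lifts homeomorphically to the plane. We
\emph{fill} the lift by adding the bounded components of its complement.
Different lifts are disjoint, connected and congruent, so none encloses
another. The filled lift therefore embeds in $M$, and it is surrounded by a
single face.

\begin{lem}\label{lem:faces}
If the minimizer is not contractible, every component of $\Gamma$ is essential.
Each face is either a disc with at least two vertices, or an annulus or
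M\"obius band with non-contractible boundary curves. If $\Gamma$ has $V$
vertices, exactly $V/2$ faces are discs.
\end{lem}

\begin{proof}
A filled inessential component could be translated, with its contents, toward
an essential component until it first touched itself or the rest of $\Gamma$.
This contradicts Remark \ref{rem:slide}.

Suppose that a boundary curve of a face $Z$ bounds a disc $\Delta$. If $Z$ were
outside $\Delta$, or inside with a second boundary curve, then $\Delta$ would
contain a component of $\Gamma$. Hence $\overline Z=\Delta$, and for the same
reason $\partial Z$ has vertices. Any other face has only non-contractible
boundary curves. These cut $M$ into pieces of Euler characteristic $\chi\le0$
with sum zero, so the face has $\chi=0$. The count follows from $\chi(M)=0$ and
$\chi(\Gamma)=-V/2$.
\end{proof}

In the next three lemmas the minimizer is not contractible. For a face $Z$ with
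$n$ vertices and boundary curvature $\kappa$, the Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\int_{\partial Z}\kappa+\frac{n\pi}3=2\pi\chi(Z).
\end{equation}

\begin{lem}\label{lem:pressure}
If $p_1=0$, the minimizer is a union of disjoint closed geodesics or a hexagon
tiling. If $p_1>0$, every face of $R_1$ is a convex digon or quadrilateral, and
every disc face of pressure zero has at least eight vertices.
\end{lem}

\begin{proof}
Suppose that a face of highest pressure is not a disc. By \eqref{eq:GB}, it is
bounded by closed geodesics without vertices. Its neighbors then have highest
pressure and are not discs. Since $M$ is connected, all pressures are equal and
$\Gamma$ consists of closed geodesics. Otherwise every face of highest pressure
is a disc. A disc face has an even number of sides and borders both other
regions, so the remaining claims follow from \eqref{eq:GB}.
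\end{proof}

For a face $Q$ of $R_1$, let $x_Q$ and $y_Q$ be the lengths of its interfaces
with $R_0$ and $R_2$. The next lemma is the argument of
\cite[Proposition 3.1]{MW}.

\begin{lem}\label{lem:stability}
If $p_1>0$, the vectors $(x_Q,y_Q)$ are linearly independent. In particular,
$R_1$ has at most two faces.
\end{lem}

\begin{proof}
Let $u_Q$ be the normal variation with outward speed $1$ on $\partial Q$ and
speed $0$ on all other edges. If $Q$ has $n$ vertices, the second variation
form (see \cite{MW} or \cite[Section 1]{CR}) takes on $u_Q$ the value
\[
-\int_{\partial Q}\kappa^2-\frac{n(2p_1-p_2)}{\sqrt3}<0.
\]
The faces of $R_1$ have disjoint closures, so the form is negative definite on
the span of the $u_Q$. A linear relation among the $(x_Q,y_Q)$ would give a
nonzero element of this span that preserves all areas to first order. On such
variations of a minimizer the form is nonnegative.
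\end{proof}

\begin{lem}\label{lem:digon}
If some face is a digon, then $R_1$ consists of lenses, and $\Gamma$ is
obtained by inserting them in disjoint closed geodesics that divide $M$ into
two regions.
\end{lem}

\begin{proof}
Lift the digon to the plane, and consider the circle or line through its
vertices that bisects its angles. The two edges leaving the digon lie on this
curve. Indeed, they have the same directions, and they have the same curvature
because
$\sin\theta+\sin(\theta+2\pi/3)+\sin(\theta-2\pi/3)=0$. Thus they join across
the digon to form one curve $\gamma$ of constant curvature.

Sliding the digon along $\gamma$ preserves areas and perimeter. By Remark
\ref{rem:slide}, $\gamma$ cannot end at another vertex, so it is closed. It is
non-contractible by Lemma \ref{lem:faces}. No nontrivial deck transformation
preserves a circle, so $\gamma$ is a geodesic. The two regions along $\gamma$
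thus have equal pressure. Hence the digon is a lens, it belongs to $R_1$, and
$p_2=0$.

Lemmas \ref{lem:pressure} and \ref{lem:stability} now give $V\le6$, so neither
$R_2$ nor $R_0$ has a disc face. Thus $R_1$ has $V/2$ faces. They are all
digons, and the above applies to each. Any remaining edge is a closed geodesic
between $R_2$ and $R_0$.
\end{proof}

\begin{prop}\label{prop:classes}
A minimizer belongs to one of the following classes.
\begin{enumerate}
\item[(a)] It is contractible.
\item[(b)] It consists of disjoint closed geodesics.
\item[(c)] It consists of closed geodesics with lenses inserted, as in Lemma
\ref{lem:digon}.
\item[(d)] It is a hexagon tiling.
\item[(e)] There are no digons, $p_1>0$, the region $R_1$ consists of two
quadrilaterals, and $R_0$ contains an octagon.
\item[(f)] We have $p_2>0$, and each of $R_1,R_2$ consists of $k$
quadrilaterals, where $k=1$ or $2$.
\end{enumerate}
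\end{prop}

\begin{proof}
Outside classes (a)--(d), we have $p_1>0$, there are no digons, and $R_1$
consists of $k\le2$ quadrilaterals. Then $V=4k$, so $R_2$ and $R_0$ together
contain $k$ discs. If one of these lies in $R_0$, it has at least eight
vertices and we are in class (e). Otherwise $R_2$ contains $k$ discs with at
most $4k$ vertices in all. They are quadrilaterals, they contain every vertex,
and $p_2>0$ by Lemma \ref{lem:pressure}. Any further face of $R_2$ would be
separated from $R_0$ by a closed edge of curvature $p_2$, which would be an
inessential component of $\Gamma$.
\end{proof}

\section{The Six Classes}\label{S:classes}

We now find the minimizers in each class of Proposition \ref{prop:classes}.

\subsection{Contractible Double Bubbles, Bands, and Lenses}

\begin{prop}\label{prop:easy}
A minimizer in class {\rm(a)} is the standard double bubble enclosing $A_1$ and
$A_2$. One in class {\rm(b)} is a double band of perimeter $D$. One in class
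{\rm(c)} is a band lens whose lens has area $A_1$.
\end{prop}

\begin{proof}
In class (a), the complement of the maximal filled components lies in one
region. Placing these filled components disjointly in the plane gives a double
bubble of perimeter $P$ enclosing two of the areas, say $A_i\le A_j$. Then
\[
P\ge S(A_i,A_j)\ge S(A_1,A_2)\ge F\ge P,
\]
and Proposition \ref{prop:known}(a) gives the claim.

In class (b), there are at least three faces. This requires at least three
nonseparating or two separating geodesics. Thus $P\ge D$, with equality only
for a shortest double band.

In class (c), the geodesics have total length at least $2$ by Lemma
\ref{lem:two}. Summing over the lenses $Q$, we get
\[
P\ge2+c\sum\sqrt{|Q|}\ge2+c\sqrt{|R_1|}\ge B\ge P.
\]
Equality forces total length $2$ and a single lens of area $A_1$.
\end{proof}

\subsection{Hexagon Tilings}

As observed in \cite[Section 5.4]{C}, expanding one hexagon of a tiling does
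not change the perimeter. The following summation by parts exploits this
invariance without constructing a deformation.

\begin{lem}\label{lem:hex}
A hexagon tiling of $M$ with $n$ faces has $P^2\ge2\sqrt3\,n|M|$.
\end{lem}

\begin{proof}
Passing to a double cover multiplies both sides by four, so we may assume that
$M=\mathbf R^2/\Lambda$. Orient each edge $e$, and let $\ell_e$ be its length
and $u_e$ its unit direction. The unit directions of the sides of a hexagon,
taken cyclically, sum to zero. Hence there is a map $f$ from the lifted
vertices to the plane that changes by $u_e$ along each edge $e$. It satisfies
$f(z+v)=f(z)+\Psi v$ for $v\in\Lambda$, where $\Psi$ is linear.

Extend $f$ equivariantly by orientation-preserving piecewise affine
homeomorphisms from the faces to regular hexagons of side one. Since $f-\Psi$
is periodic, integrating the Jacobian gives
\[
|M|\det\Psi=\tfrac{3\sqrt3}2\,n.
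\]
The function $z-\Psi^{-1}f(z)$ is periodic and changes by
$\ell_eu_e-\Psi^{-1}u_e$ along $e$. The three unit vectors leaving any vertex
sum to zero. Summation by parts over the edges in $M$ therefore yields
\[
\sum_e\ell_e\,u_eu_e^{\mathsf T}=\Psi^{-1}\sum_eu_eu_e^{\mathsf T}
=\frac{3n}2\Psi^{-1},
\]
because there are $n$ edges in each of the three directions. The matrix on the
left is symmetric and positive definite, with trace $P$. Its determinant is
thus at most $P^2/4$, and so $P^2\ge9n^2/\det\Psi=2\sqrt3\,n|M|$.
\end{proof}

\begin{prop}\label{prop:hex}
A minimizing hexagon tiling is standard.
\end{prop}

\begin{proof}
We have $n\ge3$. On a torus $P\le3$ and $|M|\ge\sqrt3/2$, so Lemma
\ref{lem:hex} forces $n=3$ and $|M|=\sqrt3/2$.

On a Klein bottle of area $m$, the lemma gives $P^2\ge6\sqrt3\,m$. If
$m<2/\sqrt3$, this implies $P>3m\ge3b\ge D$. If $m\ge2/\sqrt3$, then
\[
B\le2+\sqrt{5m/3}<(1.87+1.3)\sqrt m<3.2\sqrt m<P.
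\]
Both conclusions contradict $P\le F$.
\end{proof}

\subsection{Quadrilaterals}

In this subsection the minimizer is in class (e) or (f). We call the edges
between $R_1$ and $R_2$ \emph{walls}, and the other edges \emph{outer arcs}.
Put $\mu=p_1-p_2$. Let a wall have length $\ell$, chord $h$ and turning angle
$2\phi=\mu\ell$, so that $\mu h=2\sin\phi$. Applying \eqref{eq:GB} to the
adjacent face of $R_1$ shows that $\phi<\pi/3$. Define the tension of the wall
as for a chain:
\[
T=2\sin(\pi/3+\phi)-p_1h=2\sin(\pi/3-\phi)-p_2h.
\]
For fixed pressures, $dT/d\ell=\mu\cos(\pi/3+\phi)-p_1\cos\phi<0$. Hence walls
of equal tension are congruent.

Lift the wall to the plane. Let $z^\pm$ be its endpoints, let
$e=(z^+-z^-)/h$, and let $\nu$ be its unit normal at the midpoint, pointing
into $R_2$. At $z^\pm$ the outer arcs of $R_1$ and $R_2$ have outward normals
\begin{equation}\label{eq:normals}
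\begin{aligned}
n_1^\pm&=\cos(\pi/3+\phi)\,\nu\pm\sin(\pi/3+\phi)\,e,\\
n_2^\pm&=-\cos(\pi/3-\phi)\,\nu\pm\sin(\pi/3-\phi)\,e.
\end{aligned}
\end{equation}
When $p_i>0$, their centers $o_i^\pm=z^\pm-n_i^\pm/p_i$ are mirror images in
the perpendicular bisector of the wall, and
\begin{equation}\label{eq:centers}
p_i(o_i^--o_i^+)=Te.
\end{equation}
The following dichotomy is a form of the description of quadrilaterals in
\cite{W} and \cite[Section 5.2]{C}.

\begin{lem}\label{lem:quad}
The two walls of a lifted quadrilateral of positive pressure have the same
tension $T$. If $T=0$, its outer arcs lie on one circle. If $T\ne0$, its walls
have a common perpendicular bisector, reflection in this line exchanges the
outer arcs, and its vertices form a rectangle.
\end{lem}

\begin{proof}
Label the endpoints of both walls by the outer arc on which they lie. Then
\eqref{eq:centers} gives $Te=T'e'$, and this vector vanishes exactly when the
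two centers coincide. If they do not, both walls have the perpendicular
bisector of the centers as their own. Reflection in this line exchanges the
endpoints and the end directions of the outer arcs, so it exchanges the arcs.
The arcs are disjoint, so neither meets the line. Hence $e=e'$ and $T=T'$, and
the two chords have equal length.
\end{proof}

Let $Q$ be a face of $R_1$, and write $x=x_Q$, $y=y_Q$ and
$\theta=\pi/6-\phi$. By \eqref{eq:GB},
\begin{equation}\label{eq:xy}
p_1x=4\theta>0,\qquad\mu y=4\phi.
\end{equation}
If $T=0$, then $Q$ is a round disc from which the walls remove two congruent
caps. Rotate one cap about the center until it is opposite the other. This
operation, which we call \emph{straightening}, preserves $x$, $y$ and $|Q|$ and
makes the vertices a rectangle.

\begin{lem}\label{lem:twoquads}
If $R_1$ consists of two quadrilaterals $Q,Q'$, then
\[
(x+y+x'+y')^2\ge20\,|R_1|.
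\]
\end{lem}

\begin{proof}
After straightening if necessary, $Q$ is a rectangle with four circular
segments attached. An arc of length $\ell$ that meets its chord at angle
$\beta$ cuts off area at most $\beta\ell^2/6$, because
$\beta-\sin\beta\cos\beta\le2\beta^3/3$. Thus
\[
|Q|\le\frac{xy}4+\frac{\theta x^2+\phi y^2}{12}.
\]
Put $s=6\theta/\pi$ and $t=6\phi/\pi$, so that $s+t=1$. Since $\pi/72<1/20$,
\[
20|Q|\le5xy+sx^2+ty^2=(x+y)^2+3xy-tx^2-sy^2,
\]
and likewise for $Q'$. By \eqref{eq:xy},
\[
sx'=s'x,\qquad ty'=t'y,\qquad p_1(x-x')=-\mu(y-y').
\]
The last relation implies $xy'+x'y\ge xy+x'y'$. Therefore
\[
(x+y+x'+y')^2-20|R_1|\ge X+Y-(xy+x'y'),
\]
where $X=2xx'+tx^2+t'x'^2$ and $Y=2yy'+sy^2+s'y'^2$. The first two relations
give
\begin{align*}
XY&\ge4xx'yy'+2xx'(sy^2+s'y'^2)+2yy'(tx^2+t'x'^2)\\
&=4xx'yy'+2(s'+t')x^2y^2+2(s+t)x'^2y'^2=2(xy+x'y')^2.
\end{align*}
Hence $X+Y\ge2\sqrt{XY}\ge xy+x'y'$.
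\end{proof}

\subsection{Octagons}

The idea of forming two bands from the octagon and comparing with the band lens
comes from \cite[Section 5.4]{C}, where the argument is traced to Lawlor. With
Lemma \ref{lem:twoquads} we need no information about the directions of the
bands.

\begin{prop}\label{prop:octagon}
No minimizer is in class {\rm(e)}.
\end{prop}

\begin{proof}
The octagon $O$ contains all eight vertices. By Lemma \ref{lem:faces}, the disc
faces are $O$, the quadrilaterals $Q,Q'$ of $R_1$, and one face $Z$ of $R_2$.
The set $N=\overline O\cup\overline Q$ consists of two discs glued along two
disjoint arcs, so it is an annulus or a M\"obius band.

We claim that its boundary curves are non-contractible. For a M\"obius band
this holds because the core reverses orientation and $\pi_1(M)$ has no torsion.
Suppose that $N$ is an annulus with contractible boundary curves. Then one of
them bounds a disc $\Delta$ whose interior misses $N$. This curve contains
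exactly one wall, which is a wall of $Q$. Every face in $\Delta$ is a disc, by
Lemma \ref{lem:faces}, so $\Delta$ is $\overline Z$ or
$\overline Z\cup\overline{Q'}$. In the first case $Z$ has only one wall and is
a digon, which is excluded. In the second case $Z$ and $Q'$ are glued along
both walls of $Q'$, so $\chi(\Delta)=0$, which is absurd. This proves the
claim.

Let $\ell$ be the length of the interface between $O$ and $R_2$. Lemma
\ref{lem:two} gives $\ell+y+x'\ge2$. Exchanging $Q$ and $Q'$ gives
$\ell+y'+x\ge2$. Averaging these and applying Lemma \ref{lem:twoquads}, we get
\[
P\ge\ell+x+y+x'+y'\ge2+\tfrac12(x+y+x'+y')\ge2+\sqrt{5|R_1|}.
\]
Since $c^2<5$, this contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Chains}

\begin{prop}\label{prop:chain}
A minimizer in class {\rm(f)} is the standard chain with $L=1$ and $h\le1$
enclosing $A_1$ and $A_2$.
\end{prop}

\begin{proof}
The quadrilaterals, glued along their walls, form one or two cycles. Each cycle
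is an annulus or M\"obius band that contains an essential component of
$\Gamma$, so its boundary has length at least $2$ by Lemma \ref{lem:two}. Two
cycles would give $P>4$, so there is only one. By Lemma \ref{lem:quad} all
walls have the same tension $T$ and are congruent. If $k=2$, then \eqref{eq:xy}
gives $(x,y)=(x',y')$, contrary to Lemma \ref{lem:stability}. Hence $k=1$.

The cycle lifts to an infinite sequence of quadrilaterals, which a nontrivial
deck transformation $g$ advances by two steps. Put $\theta_1=\pi/6-\phi$,
$\theta_2=\pi/6+\phi$, and
\[
w=\frac{2\sin\theta_1}{p_1},\qquad
L=\frac{2\sin\theta_1}{p_1}+\frac{2\sin\theta_2}{p_2}\ge2w.
\]
Let $\mathcal C$ be the standard chain with parameters $L,w,h$. It has the same
pressures, walls and tension as the minimizer.

Suppose that $T=0$. Then the outer arcs of each quadrilateral have a single
center. By \eqref{eq:normals}, consecutive centers are $L/2$ apart. Thus $g$
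moves a point by at most $L$, and $L\ge1$. The chain $\mathcal C$ has perimeter
$P$, because \eqref{eq:GB} determines the total length of the outer arcs of
each face. Its first area is $|R_1|$, by straightening. By \eqref{eq:upper},
$P\le2L+c\sqrt{|R_1|}$, so scaling $\mathcal C$ by $1/L$ gives an efficient
chain of tension zero. This contradicts Lemma \ref{lem:efficient}.

Hence $T\ne0$. By Lemma \ref{lem:quad}, all lifted walls have the same
perpendicular bisector, and the vertices lie on two lines parallel to it. By
\eqref{eq:normals}, the outer arcs meet these lines at angles $\theta_1$ and
$\theta_2$. So the minimizer is $\mathcal C$, and $g$ moves the axis along
itself by $L\ge1$. If $L>1$, then \eqref{eq:upper} and Corollary
\ref{cor:shorten} give an efficient chain with the same areas and less
perimeter, and it embeds in $M$ by Lemma \ref{lem:efficient}. Thus $L=1$ and
$\mathcal C$ is efficient. In particular $h<1$, and $|R_1|\le|R_2|$ by
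Proposition \ref{prop:unique}.

It remains to show that $|R_2|\le|R_0|$. If not, transfer to $R_0$ the part of
$R_2$ that lies farther than $\delta$ from the axis, choosing $\delta>0$ so
that the two regions exchange areas. The boundary of $R_1$ is unchanged. If
$\delta\ge h/2$, parts of the outer arcs of $R_2$ are replaced by chords. If
$\delta<h/2$, each of these arcs is replaced by a segment of length at most
$1-w$. In both cases the perimeter decreases, a contradiction.
\end{proof}

\section{Perimeter-Minimizing Double Bubbles on Flat Surfaces}

\begin{main}\label{thm:main}
Let $M$ be a flat torus, Klein bottle, infinite cylinder or infinite M\"obius
band whose shortest closed geodesics have length one. Let
$0<A_1\le A_2\le A_0$ have sum $|M|$, with $A_2<\infty$. The least perimeter of
a double bubble with these areas is
\[
F=\min\bigl\{S(A_1,A_2),\ C(A_1,A_2),\ 2+c\sqrt{A_1},\ D\bigr\}.
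\]
The minimizers are exactly the following, and each exists under the condition
stated:
\begin{enumerate}
\item[(i)] if $F=S$, the standard double bubble enclosing $A_1$ and $A_2$;
\item[(ii)] if $F=C$, the unique standard chain with $L=1$ and $h\le1$
enclosing $A_1$ and $A_2$, placed along any shortest closed geodesic;
\item[(iii)] if $F=2+c\sqrt{A_1}$, the band lenses whose lens has area $A_1$;
\item[(iv)] if $F=D$, the shortest double bands;
\item[(v)] if $F=3$ and $M$ is the hexagonal torus, the standard hexagon
tiling.
\end{enumerate}
\end{main}

\begin{proof}
By Propositions \ref{prop:bound} and \ref{prop:known}(c), the listed double
bubbles exist and have perimeter $F$. If $M$ is compact, a minimizer exists and
lies in one of the classes of Proposition \ref{prop:classes}. By Propositions
\ref{prop:easy}, \ref{prop:hex}, \ref{prop:octagon} and \ref{prop:chain}, it is
one of the five candidates. Its perimeter is then one of the four terms in the
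minimum and is at most $F$, so it equals $F$.

On the cylinder or the M\"obius band, the two regions of finite area in any
double bubble lie in a compact band. This band embeds isometrically in a long
rectangular torus or in $K(1,b)$ with $b$ large, respectively. If the compact
surface is long enough, it has the same $D$ and its third region is the
largest. The compact case shows that the perimeter is at least $F$, with
equality only in cases (i)--(iv).
\end{proof}

The nonorientable cases prove the conjectures of \cite[Remark 6.7]{C}. The next
statement is \cite[Conjecture 8.1]{C}.

\begin{cor}
On any flat torus, the minimizers other than tilings for areas
$A_1\le A_2\le A_0$ are the same as the minimizers for $A_1,A_2$ on the
cylinder. In particular, tori of equal area have the same phase portrait.
\end{cor}

\begin{proof}
All of these surfaces have $D=3$.
\end{proof}

\section{Phase Portraits}\label{S:phase}

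By Main Theorem \ref{thm:main}, the phase portrait of $M$ is found by comparing
four functions on the set $A_1\le A_2$, $A_1+2A_2\le|M|$, and then permuting
the three regions. We finish by describing it along rays.

\begin{prop}\label{prop:rays}
Fix $A_1\le A_2$, and prescribe $t^2A_1,t^2A_2$ as the two smallest areas. As
$t$ increases, the minimizing types {\rm(i)--(iv)} appear in that order. Each
occupies an interval, possibly empty, and two of these intervals share at most
one point.
\end{prop}

\begin{proof}
Regard $S,C,B,D$ as functions of $t$. It suffices to show that if one of them
is least at $t_0$, then no earlier one in this list is least at any $t>t_0$.
The derivatives of $S/t$, $B/t$ and $D/t$ are $0$, $-2/t^2$ and $-D/t^2$, which
settles the pairs that do not involve $C$.

Suppose that $C$ is least at $t_0$. The chain is efficient, and on the interval
$(t_-,t_+]$ of Lemma \ref{lem:family} we have $-2/t^2<(C/t)'<0$. Hence $C<S$ on
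$(t_0,t_+]$. At $t_+$ we have $B=C\le S$, so $B<S$ beyond $t_+$. Thus $S$ is
never least after $t_0$.

Now let $X$ be $B$ or $D$. The function $(X-C)/t$ is strictly decreasing on
$(t_-,t_+]$, so $X>C$ on $(t_-,t_0)$ and
$X(t_-)>\lim_{t\downarrow t_-}C\ge S(t_-)$. It follows that $X>S$ on $(0,t_-]$.
Thus $X$ is never least before $t_0$.
\end{proof}

\begin{rem}
For $A_1=A_2=A$ the chain has $w=1/2$ and perimeter $4A+\pi/3+\sqrt3/2$, so the
transitions solve equations of degree at most two in $\sqrt A$. As long as
$3A\le|M|$, the standard double bubble gives way to the chain at
$A\approx0.1624$ on every surface. On tori and the cylinder, the chain gives
way to the double band at $A\approx0.2717$. On the M\"obius band, and on
$K(1,b)$ with $b\ge4/3$, the chain lasts until $A\approx0.3491$. The band lens
then minimizes until $A=4/c^2\approx0.8141$, where the double band takes over.
\end{rem}

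\begin{thebibliography}{FABHZ}

\bibitem[BF]{BF} M.~Bonacini and A.~Fiorini, \emph{The periodic Wulff problem
in two dimensions}, arXiv:2609.06584.

\bibitem[CR]{CR} A.~Ca\~nete and M.~Ritor\'e, \emph{Least-perimeter partitions
of the disk into three regions of given areas}, Indiana Univ. Math. J.
\textbf{53} (2004), 883--904.

\bibitem[CCWB]{CCWB} M.~Carri\'on \'Alvarez, J.~Corneli, G.~Walsh and
S.~Beheshti, \emph{Double bubbles in the three-torus}, Experiment. Math.
\textbf{12} (2003), 79--89.

\bibitem[C+]{C} J.~Corneli, P.~Holt, G.~Lee, N.~Leger, E.~Schoenfeld and
B.~Steinhurst, \emph{The double bubble problem on the flat two-torus}, Trans.
Amer. Math. Soc. \textbf{356} (2004), 3769--3820; arXiv:math/0308262.

\bibitem[FABHZ]{FABHZ} J.~Foisy, M.~Alfaro, J.~Brock, N.~Hodges and J.~Zimba,
\emph{The standard double soap bubble in $\mathbf R^2$ uniquely minimizes
perimeter}, Pacific J. Math. \textbf{159} (1993), 47--59.

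\bibitem[GS]{GS} M.~Gillard and P.~Sutcliffe, \emph{Domain walls and double
bubbles}, arXiv:0903.5250.

\bibitem[M]{M} F.~Morgan, \emph{Soap bubbles in $\mathbf R^2$ and in surfaces},
Pacific J. Math. \textbf{165} (1994), 347--361.

\bibitem[MW]{MW} F.~Morgan and W.~Wichiramala, \emph{The standard double bubble
is the unique stable double bubble in $\mathbf R^2$}, Proc. Amer. Math. Soc.
\textbf{130} (2002), 2745--2751.

\bibitem[NNP]{NNP} F.~Nobili, M.~Novaga and E.~Paolini, \emph{Periodic double
tilings of the plane}, arXiv:2502.08396.

\bibitem[W]{W} W.~Wichiramala, \emph{Proof of the planar triple bubble
conjecture}, J. Reine Angew. Math. \textbf{567} (2004), 1--49.

\end{thebibliography}

\end{document}
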